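\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A Shorter Proof for Two-Dimensional EPK Systems]{A Shorter Proof of Global Existence and Scattering for Two-Dimensional Euler--Poisson--Korteweg Systems}
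\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui and Shi proved that small, localized, irrotational perturbations of a constant state of the two-dimensional Euler--Poisson--Korteweg system of quantum hydrodynamic type exist globally and scatter, with no neutrality assumption. We give a shorter proof, with the same hypotheses and norms. The gradient of the solution decays more slowly than $1/t$ only in two thin regions of space-time, and the top-order derivatives spend little time there. This fact replaces the Weyl paralinearization and the Fourier integral operators in the energy estimate. In the dispersive estimate, one normal form and local smoothing replace the analysis of second and third time resonances. Their long-time result for general Korteweg tensors follows from the same argument.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting and Reformulation}
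A charged capillary fluid in $\R^2$ with density $1+\rho$ and velocity $u=\nabla\psi$ is governed by the Euler--Poisson--Korteweg (EPK) system
\begin{equation}\label{epk}
\begin{gathered}
\rho_t+\dive((1+\rho)u)=0,\qquad \Delta\phi=\rho,\\
\psi_t+\tfrac12|u|^2=-\rho+\phi+m(\rho)\Delta\rho+\tfrac12m'(\rho)|\nabla\rho|^2 .
\end{gathered}
\end{equation}
Here $m$ is smooth and $\mu:=m(0)>0$. The system is of quantum hydrodynamic (QHD) type if $m(0)+m'(0)=0$. As in \cite{CS}, set
\[
\Lambda(\xi)=\lambda(|\xi|)=\sqrt{\mu|\xi|^4+|\xi|^2+1},\qquad
U=|D|^{-1}\rho-i\Lambda^{-1}|D|\psi,\qquad V=e^{-it\Lambda}U,
\]
where $\Lambda$ also stands for $\Lambda(D)$. Then \eqref{epk} becomes
\begin{equation}\label{eqU}
U_t-i\Lambda U=N:=-\frac{\dive(\rho u)}{|D|}+\frac{i|D|}{\Lambda}\Big(\tfrac12|u|^2-(m(\rho)-\mu)\Delta\rho-\tfrac12m'(\rho)|\nabla\rho|^2\Big).
\end{equation}

\subsection{Main Results}
Let $0<\delta\le10^{-5}$ and
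\[
N_0=\lfloor10^5/\delta^4\rfloor,\quad N_1=\lfloor10^3/\delta^3\rfloor,\quad N_2=\lfloor600/\delta^3\rfloor,\quad \beta=1-20\delta,\quad \nu=\tfrac12-18\delta .
\]
Put $\gamma_0=2^{-1/2}\mu^{-1/4}$, $d(\xi)=||\xi|-2\gamma_0|$, $k_\pm=\max(\pm k,0)$ and $\Omega=x_1\partial_2-x_2\partial_1$. Fix an even bump function $\varphi$ with $\varphi=1$ on $[-5/4,5/4]$ and support in $[-3/2,3/2]$, and let $\varphi_k=\varphi(2^{-k}\cdot)-\varphi(2^{1-k}\cdot)$. We use three localizations.
\begin{itemize}
\item $P_k=\varphi_k(|D|)$.
\item $Q_j$ multiplies by $\varphi_j(|x|)$ if $j>k_-$, and by $\varphi(2^{-j}|x|)$ if $j=k_-$.
\item $A_n^{(j)}$ has symbol $1-\varphi(2^{101}d)$ if $n=0$, $\varphi_{-n}(2^{100}d)$ if $1\le n\le j$, and $\varphi(2^{j+101}d)$ if $n=j+1$.
\end{itemize}
With $c_k=2^{-10k_+-\delta k}$, the norms of \cite{CS} are
\begin{gather*}
\nm f_{\cH}=\nm{(|D|^\delta+|D|^{N_0})f}_2+\nm{|D|^\delta\Omega^{N_1}f}_2,\\
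\nm f_Z=\sup_{k\in\mathbb Z,\ j\ge k_-,\ 0\le n\le j+1}c_k^{-1}2^{\beta(j+k)}2^{-\nu n}\nm{A_n^{(j)}Q_jP_kf}_2 .
\end{gather*}
We write $\nm{\Omega^{[0,N_2]}f}_Z=\max_{p\le N_2}\nm{\Omega^pf}_Z$ and $\eps_0=\nm{U_0}_{\cH}+\nm{\Omega^{[0,N_2]}U_0}_Z$. Both theorems below are due to Cui and Shi \cite{CS}. Our contribution is the proof.

\begin{mainthm}\label{thm1}
Let $m(0)+m'(0)=0$ and $\delta=10^{-5}$. If $\eps_0$ is small enough, then \eqref{eqU} has a unique global solution with $U(0)=U_0$, and there is $V_\infty$ such that, for all $t\ge0$,
\begin{gather*}
\jp t^{-\delta^4}\nm{U(t)}_{\cH}+\nm{\Omega^{[0,N_2]}V(t)}_Z\lesssim\eps_0,\\
\nm{\Omega^{[0,N_2]}(V(t)-V_\infty)}_Z\lesssim\eps_0^2\jp t^{-\delta^2}.
\end{gather*}
\end{mainthm}

\begin{mainthm}\label{thm2}
Let $m'(0)$ be arbitrary and $0<\delta\le10^{-5}$. If $\eps_0$ is small enough, depending on $\delta$, then the solution exists and is unique for $0\le t\le\eps_0^{-1/(100\delta)}$. On this interval $\nm{U(t)}_{\cH}+\nm{\Omega^{[0,N_2]}V(t)}_Z\lesssim_\delta\eps_0$.
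\end{mainthm}

\subsection{Previous Results}
Without capillarity, small global solutions were constructed by Guo \cite{Guo} in three dimensions, and by Ionescu and Pausader \cite{IP} and Li and Wu \cite{LW} in two. Without the electric field, the local theory is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}, and Audiard and Haspot \cite{AH} obtained small global solutions in dimensions three and higher. For weak solutions of QHD systems, see \cite{AM}.

The three-dimensional EPK system was treated by Song \cite{Song}, and its pressureless quantum version by You \cite{You}. In two dimensions a circle of space-time resonances spoils the decay rate $1/t$; see Bernicot and Germain \cite{BG}. Deng, Ionescu, Pausader and Pusateri \cite{DIP,DIPP} developed a method for this situation, and \cite{CS} follows it. We know of no proof of Theorem~\ref{thm1} other than the one in \cite{CS}.

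\subsection{New Ingredients}
We keep track of where in space the solution decays slowly. This leads to three simplifications.

First, $|\nabla U|\lesssim\eps b/t$, where the weight $b$ is large only near $x/t=0$ and near one circle $|x|/t=v_*$. So the energy estimate needs only a space-time $L^2$ bound for $b$ times the top-order derivative. Fast waves leave the region $|x|\lesssim t$ quickly, by a virial identity. The other waves that matter move on nearly straight lines, which cross the two thin sets quickly. We therefore need none of the depletion factors, the symmetrization, or the $L^2$ lemma for Fourier integral operators of \cite{CS}. The QHD condition enters once, in the virial identity.

Second, the slow decay caused by non-neutrality occurs only near $x=0$, because $|U|\lesssim\eps(|x|+t^{1/2})^{-1+2\delta}$. After one normal form, local smoothing handles all cubic terms at once. No iterated resonance function appears.

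Third, after that normal form the part of the profile in $|x|\ll t$ is almost constant in time. The resonant terms then reduce to one-dimensional estimates for free waves, with a single modulation cutoff.

Several tools are borrowed. The norms and Lemma~\ref{reso}(ii) come from \cite{CS}. The atomic decomposition, the integration by parts in the angle, and the use of the size of $\nabla_\xi\Phi$ to localize the output come from \cite{IP,DIP,DIPP,CS}. Decay through Bessel expansions is used in \cite{GMS,CS}. The gauge is that of \cite{BDD,AH}, the normal form is Shatah's \cite{Sh}, and our corrector is a variant of Alinhac's good unknown \cite{Al}. Closing energy estimates with weighted space-time bounds is familiar for wave equations \cite{KSS}. Lemma~\ref{cross} plays the role that almost orthogonality in time plays in \cite{CS}. No result of \cite{CS} is used without proof.

\subsection{Sketch of the Proof}
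Assume that, on an interval $[0,t_*]$ and for some small $\eps\ge\eps_0$,
\begin{equation}\label{boot}
\nm{U(t)}_{\cH}\le\eps\jp t^{\delta^4},\qquad\nm{\Omega^{[0,N_2]}V(t)}_Z\le\eps .
\end{equation}
\begin{proposition}\label{propE}
If $m(0)+m'(0)=0$, then $\nm{U(t)}_{\cH}\lesssim\eps_0+\eps^{3/2}\jp t^{\delta^4}$ on $[0,t_*]$.
\end{proposition}
\begin{proposition}\label{propZ}
For every $m$, $\nm{\Omega^{[0,N_2]}(V(t)-V(t'))}_Z\lesssim\eps^2\jp{t'}^{-\delta^2}$ when $0\le t'\le t\le t_*$.
\end{proposition}
Take $\eps=C_0\eps_0$ with $C_0$ large. The two propositions improve \eqref{boot} by a factor $2$. By the local theory of Section~\ref{local}, the solution is global and \eqref{boot} holds for all times. Proposition~\ref{propZ} then gives $V_\infty$ and the rate of convergence. This proves Theorem~\ref{thm1}.

\subsection{Organization}
Section~2 collects the linear and bilinear estimates. Section~3 proves Proposition~\ref{propE} and Theorem~\ref{thm2}. Section~4 proves Proposition~\ref{propZ}, and Section~5 treats the local theory.

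\section{Preliminaries}
\subsection{Notation}
Constants may depend on $m$ and $\delta$. We work on one interval $I=[T,2T]\cap[0,t_*]$ with $T\ge2$ dyadic, or on $I=[0,2]\cap[0,t_*]$ with $T=1$. Put $\cE=\eps T^{\delta^4}$ and $v_*=\lambda'(2\gamma_0)$, and define
\[
\omega=|x|+T^{1/2},\qquad\theta_v=\big||x|/t-v\big|+T^{-1/4},\qquad b_v=1+\theta_v^{-100\delta},\qquad b=b_0+b_{v_*}.
\]
If $T=1$, take $b_v=1$ instead. Since $b_0\sim T^{25\delta}$ for $|x|\le T^{3/4}$, we have
\begin{equation}\label{weights}
b\lesssim T^{25\delta},\qquad b(x+y)\lesssim\jp y^{1/2}b(x),\qquad\omega^{-2+5\delta}\lesssim b_0/T .
\end{equation}
The class $S^s$ consists of symbols with $|\partial^\gamma q|\lesssim\jp\xi^{s-|\gamma|}$. The class $\fS^s$ consists of finite sums of terms $P(\xi/|\xi|)q(|\xi|)$, where $P$ is a polynomial and $|r^lq^{(l)}(r)|\lesssim\jp r^s$. We write $f^+=f$ and $f^-=\bar f$.

We use the following classical results.
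\begin{enumerate}[label=(\alph*)]
\item Multipliers in $S^0$ or $\fS^0$ are bounded, and Littlewood--Paley theory holds, on $L^2$ with an $A_2$ weight \cite{Ku}. The weights $b^{\pm2}$, and $\omega^{2\gamma}$ with $|\gamma|<1$, belong to $A_2$ uniformly in $t$ and $T$.
\item The Hardy and Sobolev inequalities: $\nm{|x|^{-\delta}f}_2+\nm f_{2/(1-\delta)}\lesssim\nm{|D|^\delta f}_2$.
\item Van der Corput's lemma, and the expansion $J_l(s)=\sum_\pm e^{\pm is}Z_\pm(s)$ of the Bessel functions, with $|Z_\pm|+|sZ_\pm'|\lesssim\jp l^2\jp s^{-1/2}$ \cite[Chapter VIII]{St}.
\item Local smoothing \cite{KPV}: $\int_\R\int_{|x|\le R}||D|^{1/2}e^{it\Lambda}h|^2\,dx\,dt\lesssim R\nm h_2^2$.
\item The Calder\'on--Vaillancourt theorem \cite{CV}: the $L^2$ operator norm of $q(x,D)$ is controlled by the suprema of finitely many derivatives of $q$.
\end{enumerate}

Plancherel's theorem in the angle and \eqref{boot} give
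\begin{equation}\label{interp}
\nm{|D|^\delta\jp D^s\Omega^pU}_2\lesssim\cE\qquad\text{if } s\ge0\text{ and } s/(N_0-1)+p/N_1\le1 .
\end{equation}
In particular, $s=100$ is allowed for every $p<N_1$. Let $\mathbf P_M$ be $\sum_{2^k\le M}P_k$ followed by the projection on the angular modes $|l|\le M$. Then
\begin{equation}\label{trunc}
\nm{|D|^\delta\jp D^{100}(1-\mathbf P_M)\Omega^pU}_2\lesssim\cE M^{-100/\delta^3},\qquad p\le N_2 .
\end{equation}
The projection on one mode is an average of rotations, so it does not increase the $Z$-norm.

Set $f_{k,j}=P_{[k-2,k+2]}Q_jP_kf$, so that $f=\sum f_{k,j}$. For all $n\ge0$,
\begin{equation}\label{Z1}
\nm{1_{d\ge2^{-n}}\widehat{Q_jP_kf}}_2\lesssim c_k2^{-\beta(j+k)}2^{\nu\min(n,j)}\nm f_Z .
\end{equation}
The factor $2^{\nu\min(n,j)}$ can be omitted unless $2^k\sim1$, because the cutoff in $Q_j$ has a rapidly decaying Fourier transform. The weight $\varpi_j=(\min(d,1)+2^{-j})^\nu$ satisfies $\varpi_j(\xi+\eta)\lesssim\jp{2^j\eta}\varpi_j(\xi)$. Hence, for Schwartz $\chi$,
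\begin{equation}\label{Z2}
2^{-\nu n}\nm{A_n^{(j)}g}_2\lesssim\nm{\varpi_j\hat g}_2,\qquad\nm{\varpi_j\mathcal F(\chi(2^{-j}x)g)}_2\lesssim\nm{\varpi_j\hat g}_2 .
\end{equation}

\subsection{Resonance Analysis}
Let $\xi_1=\xi-\eta$, $\xi_2=\eta$ and $\Phi=-\Lambda(\xi)+\iota_1\Lambda(\xi_1)+\iota_2\Lambda(\xi_2)$, where $\iota_1,\iota_2\in\{+,-\}$.
\begin{lemma}\label{reso}
\begin{enumerate}[label=(\roman*)]
\item $\lambda''\sim1$ and $|\nabla\Lambda(\xi)-\nabla\Lambda(\eta)|\sim|\xi-\eta|$.
\item If $|\Phi|\le1/2$, then $\min(|\xi|,|\xi_1|,|\xi_2|)\max(|\xi|,|\xi_1|,|\xi_2|)\gtrsim1$.
\item $|\nabla_\eta\Phi|\sim|\iota_1\xi_1-\iota_2\xi_2|$ and $|\nabla_\xi\Phi|+|\nabla_\eta\Phi|\gtrsim|\xi|$.
\item $\Phi_{++}=\Phi^0(|\xi|)+O(|\eta-\xi/2|^2)$, where $\Phi^0(r)=2\lambda(r/2)-\lambda(r)$ and $|\Phi^0|\gtrsim\min(d,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $\lambda^3\lambda''=2\mu^2r^6+3\mu r^4+6\mu r^2+1$. In (ii), if the two largest frequencies enter $\Phi$ with the same sign, then $|\Phi|\ge1$. Otherwise $|\Phi|\ge1-C\min\cdot\max$. Since $\nabla\Lambda$ is odd, (i) gives the first claim of (iii) and $|\nabla_\xi\Phi|\sim|\xi-\iota_1\xi_1|$. The second claim follows from $(1-\iota_1-\iota_2)\xi=(\xi_1-\iota_1\xi)+(\xi_2-\iota_2\xi)$. For (iv), note that $4\lambda(r/2)^2-\lambda(r)^2=3-\frac34\mu r^4$ has a simple zero at $r=2\gamma_0$.
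\end{proof}

\subsection{Linear Estimates}
\begin{lemma}\label{decay}
Let $\nm{\Omega^{[0,10]}f}_Z\le1$, $\fm\in\fS^0$, $T\ge2$ and $t\in I$. Put $u_{k,j}=\fm(D)e^{it\Lambda}f_{k,j}$, $r=2^k|x|$, $\tau=2^{2k}T$ and $J=2^{j+k}$.
\begin{enumerate}[label=(\roman*)]
\item $|u_{k,j}|\lesssim2^kc_k\jp r^{-1/2}J^{-\beta}$ and $\nm{u_{k,j}}_{L^4(\jp x\sim R)}\lesssim2^{k_+}c_kJ^{-\beta}R^{-18\delta}$.
\item $|u_{k,j}|\lesssim_n2^kc_k(r+\tau+J)^{-n}$ for every $n$, unless the two largest of $r,\tau,J$ are comparable.
\item $\sum_j|u_{k,j}|\lesssim2^kc_k\big[\jp r^{-1/2}\jp{r+\tau}^{-\beta}+1_{r\sim\tau\ge1}\,\tau^{-1}(1+\theta_{v_*}^{-6\delta})\big]$. The term $\theta_{v_*}^{-6\delta}$ is absent if $2^k\not\sim1$, or if $\fm$ vanishes near $\{d=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand in angular modes. Each term of $\fm$ shifts the mode by a bounded amount and multiplies by a radial symbol. The ten rotations allow us to sum over the modes, so we consider one mode.

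(i) By (c) and Cauchy--Schwarz, the part of $u_{k,j}$ with frequencies in a radial set $A$ is bounded by $\jp r^{-1/2}|A|^{1/2}$ times its $L^2$ norm. If $2^k\not\sim1$, this and interpolation with $L^2$ prove (i). If $2^k\sim1$, take $A=\{d\sim2^{-n}\}$. That part has $L^2$ norm $\lesssim2^{\nu n}J^{-\beta}$, and size $\lesssim R^{-1/2}2^{-18\delta n}J^{-\beta}$ on $\jp x\sim R$. Its $L^4$ norm there is $\lesssim2^{-18\delta n}J^{-\beta}\min(1,2^n/R)^{1/4}$. Now sum over $n$.

(ii) By nonstationary phase, the kernel of $\fm(D)P_{[k-2,k+2]}e^{it\Lambda}$ at $y$ is $O(2^{2k}\jp{2^k|y|+\tau}^{-n})$ unless $2^k|y|\sim\tau$. Combine this with the support of $Q_j$.

(iii) By (i) and (ii) we may assume $r\sim\tau\ge1$. On one mode the propagator has kernel $\int e^{it\lambda(s)}J_{l'}(|x|s)J_l(|y|s)\chi(2^{-k}s)s\,ds$, with $\chi$ a bump function. By (c) and $\lambda''\sim1$, this is $O(\jp l^4(T|x||y|)^{-1/2})$. So a profile $g$ supported in $|y|\lesssim2^j$ contributes
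\begin{equation}\label{vdc}
\lesssim(T|x|)^{-1/2}2^{j/2}\nm g_2 .
\end{equation}
If $2^k\not\sim1$, this is $2^kc_k\tau^{-1}J^{1/2-\beta}$, which is summable in $j$.

Let $2^k\sim1$. The terms with $2^j\ge T^{2/3}$ add up to $O(1/T)$ by (i). Split each other $Q_jP_kf$ with $j$ large by the multiplier $\varphi(2^{j/2}d)$. Both parts decay rapidly outside $|y|\lesssim2^j$, so \eqref{vdc} applies. The part with $d\gtrsim2^{-j/2}$ has norm $\lesssim2^{-2j/3}$ and is summable. The other part contributes $\lesssim T^{-1}2^{2\delta j}$. By nonstationary phase it is negligible unless $\theta_{v_*}\lesssim2^{-j/2}+T^{-1/4}\lesssim2^{-3j/8}$. The sum over these $j$ is $\lesssim T^{-1}\theta_{v_*}^{-6\delta}$.
\end{proof}

\begin{corollary}\label{cor}
If $p\le N_1/2$ and $\fm\in\fS^9$, then
\begin{equation}\label{sharp}
|\nabla\fm(D)\Omega^pU|\lesssim\eps b/T ,
\end{equation}
and $b$ can be replaced by $b_0$ if $\fm$ vanishes near $\{d=0\}$. If $G=\fm(D)\Omega^pU^\pm$ with $p\le N_2$ and $\fm\in\fS^{50}$, then
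\begin{gather}
|G|\lesssim\eps\omega^{-1+2\delta},\qquad|\nabla G|\lesssim\eps T^{-1+2\delta}(\omega/\jp x)^{1/8},\label{point}\\
\nm{\nabla^2G}_{L^2(|x|\le R)}\lesssim\eps T^{2\delta}(R/T)^2+\eps T^{\delta-\beta}R^\nu,\qquad1\le R\le T.\label{locL2}
\end{gather}
\end{corollary}
\begin{proof}
Let $T\ge2$. Multiply (iii) by $2^{k+9k_+}$ and sum over $k$. The first term gives $T^{-\beta}\jp x^{-39\delta}\lesssim b_0/T$. In the second term $2^k\sim|x|/T\gtrsim T^{-1/2}$, so it gives $T^{-1}\min(b,T^{3\delta/2})$, with $b_0$ in place of $b$ when $\theta_{v_*}$ is absent. This proves \eqref{sharp}.

For the other bounds, replace $U$ by $\mathbf P_MU$, with $M=\omega^{2\delta^3}$ in \eqref{point} and $M=T^{\delta^3}$ in \eqref{locL2}. The error is negligible by \eqref{trunc}, and Lemma~\ref{decay} applies with a loss $M^{70}$. The sum just computed gives the bound for $\nabla G$ when $|x|\le T$. The first term in the bracket of (iii) is $\lesssim\jp{2^k\omega}^{-1/2-\beta}$, so the sum of (iii) over $k$ is $\lesssim\omega^{-1+3\delta/2}$. This bounds $G$, and also $\nabla G$ when $|x|\ge T$.

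For \eqref{locL2}, work on $\jp x\sim R$ and then sum dyadically. The $O(1)$ values of $k$ with $r\sim\tau\ge1$ contribute $T^{3\delta/2}(R/T)^2$ by (iii). For the other $k$, only $J\gtrsim\tau$ matters by (ii). By the $L^4$ bound in (i), they contribute $\sum_k2^{2k+k_+}c_k\tau^{-\beta}R^{\nu}\lesssim T^{-\beta}R^\nu$.

If $T=1$, then (i) still holds, and (ii) holds when $r\gg\tau+J$. Thus $\sum_j|u_{k,j}|\lesssim2^{k+2k_+}c_k\jp r^{-1/2-\beta}$, which gives the bound for $G$. The other bounds follow from it.
\end{proof}

From now on, $G$ denotes any function as in \eqref{point}. The next lemma says that free waves spend little time where $b$ is large.

\begin{lemma}\label{cross}
Let $v\in\{0,v_*\}$, and suppose that $||\nabla\Lambda|-v|\gtrsim1$ on the support of $\hat h$. If $T\ge2$ and $T^{-1/4}\le\theta\le1$, then
\[
\int_I\nm{e^{it\Lambda}h}_{L^2(\theta_v\le\theta)}^2\,dt\lesssim\theta^{1/2}T\nm h_2^2 .
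\]
Consequently $\nm{b_ve^{it\Lambda}h}_{L^2(I\times\R^2)}\lesssim T^{1/2}\nm h_2$.
\end{lemma}
\begin{proof}
Choose a smooth $\chi\ge0$ that equals $1$ where $||y|-v|\le\theta$, vanishes where $||y|-v|\ge2\theta$, and satisfies $|\partial^\gamma\chi|\lesssim\theta^{-|\gamma|}$. Since $\nabla^2\Lambda$ is bounded, we have in operator norm
\[
e^{-it\Lambda}e^{i\zeta\cdot x/t}e^{it\Lambda}=e^{i\zeta\cdot x/t}e^{-it(\Lambda(D+\zeta/t)-\Lambda(D))}=e^{i\zeta\cdot x/t}e^{-i\zeta\cdot\nabla\Lambda(D)}+O(|\zeta|^2/T).
\]
Integrate against $\hat\chi(\zeta)$ and use $\int|\zeta|^2|\hat\chi|\lesssim\theta^{-7/2}\le T\theta^{1/2}$. This gives
\[
\frac1T\int_Ie^{-it\Lambda}\chi(x/t)e^{it\Lambda}\,dt=q(x,D)+O(\theta^{1/2}),\qquad q=\frac1T\int_I\chi(x/t-\nabla\Lambda(\xi))\,dt .
\]
We may cut $q$ off smoothly to the set where $||\nabla\Lambda|-v|\gtrsim1$. On the support of the integrand, $|x-t\nabla\Lambda|^2-v^2t^2=O(\theta T^2)$. This is a quadratic polynomial in $t$ whose leading coefficient has size $\gtrsim1$, so $t$ lies in a set of measure $O(\theta^{1/2}T)$. Hence $|\partial_x^\gamma\partial_\xi^{\gamma'}q|\lesssim\theta^{1/2}(T\theta)^{-|\gamma|}\theta^{-|\gamma'|}$. Rescale $x$ by $T^{1/2}$ and apply (e). The last claim follows by summing over dyadic $\theta$.
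\end{proof}

\subsection{Multilinear Operators}
Write $N=Q(U,U)+N_3$, where $Q$ is the quadratic part. By \eqref{eqU}, $Q(f,g)$ is a finite sum of terms
\begin{equation}\label{Qform}
\fm_0(D)\big[\fm_1(D)f^{\iota_1}\cdot\partial\,\fm_2(D)g^{\iota_2}\big],\qquad\fm_0\in\fS^0,\quad\fm_1,\fm_2\in\fS^2 .
\end{equation}
For fixed signs the sum commutes with rotations, so $\Omega$ obeys the Leibniz rule. The term $N_3$ is $|D|\Lambda^{-1}$ applied to a cubic expression in $\rho$, $\nabla\rho$ and $\Delta\rho$, with coefficients smooth in $\rho$. Note that $\rho=|D|\re U$ is a sum of terms of the form $\nabla G$. For $p\le N_1$, $p'\le N_2$ and $\fm\in\fS^{40}$,
\begin{equation}\label{Nbounds}
\begin{gathered}
\nm{\omega^{1-3\delta}\jp D^{-4}\Omega^pN}_2\lesssim\eps\cE,\qquad\nm{\Omega^pN_3}_{H^{-4}}\lesssim\eps T^{-3/2}\cE,\\
\nm{\fm(D)\Omega^{p'}N}_{2/\delta}\lesssim\eps^2T^{-4/3}.
\end{gathered}
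\end{equation}
The last bound follows from \eqref{point}. For the first two, write the factor with the most rotations as $(1-\Delta)^2g$. Then $\nm{\omega^{-\delta}g}_2\lesssim\cE$ by (b), and $\nm g_2\lesssim\cE$ in the case of $N_3$. Now use the Leibniz rule, and \eqref{point} for the other factors.

Let $0<\sigma\le1/3$. Define $Q^\sigma$ and $B$ by inserting into \eqref{Qform} the symbols $\varphi(\Phi/\sigma)$ and $(1-\varphi(\Phi/\sigma))/(i\Phi)$, respectively. Then $\widetilde U=U-B(U,U)$ solves
\begin{equation}\label{NF}
(\partial_t-i\Lambda)\widetilde U=Q^\sigma(U,U)+N_3-B(N,U)-B(U,N).
\end{equation}
If $q$ is either of the two symbols, then $q\jp{\xi_1}^{-8}\jp{\xi_2}^{-8}$ has norm $O(\sigma^{-6})$ in $H^5(\R^4)$. So the bilinear multiplier $T_q$ satisfies
\begin{equation}\label{kernel}
|T_q(f,g)(x)|\le\int\mathcal K(y)|\jp D^8f(x-y_1)||\jp D^8g(x-y_2)|\,dy,\qquad\int\jp y^2\mathcal K\lesssim\sigma^{-6}.
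\end{equation}
The same holds for its transposes. Thus $T_q$ obeys H\"older's inequality with all the weights used below, at the cost of a factor $\sigma^{-6}$ and eight derivatives on any two of the three functions.

\subsection{A Technical Lemma}
Let $[c]_n=\sum_{|\gamma|\le n}\nm{b^{-1}\partial^\gamma c}_\infty$.
\begin{lemma}\label{comm}
Let $q\in S^s$, $l\in\{0,1,2\}$ and $R_l=q(D)(cf)-\sum_{|\gamma|<l}D^\gamma c\,(\partial^\gamma q)(D)f$. If $|s-l|\le4$, then
\[
\nm{b^{-1}R_l}_2\lesssim[\nabla^lc]_5\nm f_{H^{s-l}} .
\]
If $s-l>4$, this holds after adding $\nm{\nabla^lc}_{H^{s-l}}[f]_1$ on the right. Both bounds also hold with $b$ replaced by $1$. If $s\le2$ and $\hat c$ is supported in a fixed ball, then
\begin{equation}\label{commlow}
|R_1(x)|\le\int\mathcal K(y)|\nabla c(x-y_1)||(1-\Delta)f(x-y_2)|\,dy,\qquad\int\jp y^2\mathcal K\lesssim1 .
\end{equation}
\end{lemma}
\begin{proof}
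By Taylor's formula, $R_l$ is a combination of averages over $\vartheta\in[0,1]$ of
\[
\int\mathcal K_\gamma(y)\,\partial^\gamma c(x-\vartheta y)f(x-y)\,dy,\qquad|\gamma|=l,\quad\widehat{\mathcal K_\gamma}=\partial^\gamma q .
\]
Decompose $c$ and $f$ into inhomogeneous dyadic pieces with frequencies $2^k$ and $2^{k'}$. If $k\le k'-3$, then $\mathcal K_\gamma$ can be localized to frequency $2^{k'}$, where $\int\jp y|\mathcal K_\gamma|\lesssim2^{(s-l)k'}$. Sum over $k$ first, and then use \eqref{weights} and orthogonality in $k'$. If $k>k'-3$, then $\mathcal K_\gamma$ can be localized to frequencies $\lesssim2^k$, where $\int\jp y|\mathcal K_\gamma|\lesssim(k+1)2^{(s-l)_+k}$. For $|s-l|\le4$, the five derivatives of $\nabla^lc$ make the sum converge. For $s-l>4$, put $\nabla^lc$ in $L^2$. Use orthogonality in $k$ when $k'\le k-3$, and the derivative of $f$ when $|k-k'|\le2$. Finally, \eqref{commlow} holds because $\nabla q(\xi_2+\vartheta\xi_1)\jp{\xi_2}^{-2}$ has order at most $-1$ in $\xi_2$ when $\xi_1$ is bounded.
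\end{proof}

\section{Energy Estimates}
Fix a small constant $\kappa_0>0$. Let $\pi$ be smooth and radial, with $\pi=0$ for $|\xi|\le2\gamma_0+\kappa_0$ and $\pi=1$ for $|\xi|\ge2\gamma_0+2\kappa_0$. We estimate $\pi(D)U$ by the energy method and $(1-\pi(D))U$ by \eqref{NF}.

\subsection{The Good Unknown}
Let $(\Gamma,s)$ be $(1,N_0-1)$ or $(\Omega^{N_1},\delta-1)$, and let $\cM=\pi(D)|D|^s$. Following \cite{BDD}, set
\[
\ell=\int_0^\rho\sqrt{\frac{m(r)}{1+r}}\,dr,\qquad a=\sqrt{(1+\rho)m(\rho)},\qquad a_0=\sqrt\mu,\qquad\tilde a=a-a_0 .
\]
The symbol $q_0=a_0|\xi|^2/\Lambda$ satisfies $q_0-1\in S^{-2}$. Put
\[
y=\ell-iq_0(D)\psi=a_0|D|U+(\ell-a_0\rho).
\]
Write $f_\lo=\varphi(2|D|/\gamma_0)f$, $f_\hi=f-f_\lo$, $E^p=\nabla\Omega^p\phi_\lo$ and $u^p=\nabla\Omega^p\psi_\lo$. Define the corrector
\[
\mathcal C=0\quad\text{if }\Gamma=1,\qquad\mathcal C=\sum_{p=1}^{N_1}\binom{N_1}pE^p\cdot\nabla\Omega^{N_1-p}y\quad\text{if }\Gamma=\Omega^{N_1},
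\]
and set
\[
\cW=g\,\cM(\Gamma y-\mathcal C),\qquad g=(1+\rho)^{1/2}(a/a_0)^{(s-1)/2},\qquad\cL=\partial_t-i\Lambda+i\dive\tilde a\nabla+u\cdot\nabla .
\]
The purpose of the corrector is the identity
\begin{equation}\label{corr}
\begin{gathered}
(\partial_t-i\Lambda)(E^p\cdot\nabla f)=-u^p\cdot\nabla f+E^p\cdot\nabla(\partial_t-i\Lambda)f+\mathcal R^pf,\\
\mathcal R^pf=-i[\Lambda,E^p]\cdot\nabla f+(E^p_t+u^p)\cdot\nabla f .
\end{gathered}
\end{equation}
Here $E^p_t+u^p=-\nabla|D|^{-1}\re\Omega^pN_\lo$. By \eqref{sharp} and \eqref{Nbounds}, both this function and $\nabla E^p$ are $O(\eps b/T)$ pointwise if $p\le N_1/2$, and $O(\cE)$ in $L^2$ if $p\le N_1$. By \eqref{commlow}, $\mathcal R^pf$ can be estimated like a product of such a coefficient with at most three derivatives of $f$.

\begin{lemma}\label{good}
For every $m$,
\[
\nm{\cW-a_0\pi(D)|D|^{s+1}\Gamma U}_2\lesssim\eps T^{-1/3}\cE,\qquad\nm{b^{-1}\cL\cW}_2\lesssim\eps\cE/T .
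\]
\end{lemma}
\begin{proof}
Write $F\equiv0$ if $\nm{b^{-1}F}_2\lesssim\eps\cE/T$. Let $f$ be $y$, $\psi_\hi$, $\nabla u_\lo$, or a smooth function of $\rho$ that vanishes at $0$. The chain rule, Moser's inequality, \eqref{interp} and \eqref{sharp} give
\begin{equation}\label{factors}
\nm{\Gamma f}_{H^s}\lesssim\cE,\qquad\nm{\Omega^pf}_{H^{10}}\lesssim\cE\ \ (p<N_1),\qquad[\Omega^pf]_9\lesssim\eps/T\ \ (p\le N_1/2).
\end{equation}
Each term of $\mathcal C$ has a factor with at most $N_1/2$ rotations. So \eqref{point} and (b) give
\begin{equation}\label{Cbound}
\nm{\omega^{1-3\delta}\partial^\gamma\mathcal C}_2\lesssim\eps\cE,\qquad|\gamma|\le2 .
\end{equation}
Since $\ell-a_0\rho=O(\rho^2)$ and $g-1=O(\rho)$, the first claim follows.

\smallskip\noindent\textbf{Step 1: The equation for $y$.}
The capillary term in \eqref{epk} equals $a\Delta\ell+\frac12|\nabla\ell|^2$, and $\ell_t=-u\cdot\nabla\ell-a\dive u$. Therefore
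\begin{equation}\label{eqy}
y_t-i\Lambda y=-u\cdot\nabla\ell-\tilde a\dive u-iq_0(D)\Big(\tfrac12|\nabla\ell|^2-\tfrac12|u|^2+\tilde a\Delta\ell-(1-\Delta^{-1})(\rho-\ell/a_0)\Big).
\end{equation}
Note that $q_0(1+|\xi|^{-2})\in S^0$. With $z=\ell-i\psi_\hi$, we obtain
\[
\cM\Gamma\big(y_t-i\Lambda y+u_\lo\cdot\nabla y+\tfrac i2\nabla z\cdot\nabla z+i\tilde a\Delta z\big)\equiv0 .
\]
Indeed, $\cM$ annihilates products of two low-frequency factors. The other omitted terms are $\tilde a\dive u_\lo$, the term with $\rho-\ell/a_0$, the commutator $[q_0(D),u_\lo]\cdot\nabla\psi_\hi$, and $q_0(D)-1$ applied to $|\nabla\ell|^2$, $|\nabla\psi_\hi|^2$ and $\tilde a\Delta\ell$. None of them loses a derivative, so Lemma~\ref{comm} and \eqref{factors} apply.

\smallskip\noindent\textbf{Step 2: Commutation.}
Lemma~\ref{comm} and \eqref{factors} also give
\begin{gather*}
\cM\Gamma(\tfrac12\nabla z\cdot\nabla z)\equiv\nabla z\cdot\nabla\cM\Gamma z,\qquad
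\cM\Gamma(\tilde a\Delta z)\equiv(\tilde a\Delta+s\nabla a\cdot\nabla)\cM\Gamma z,\\
\cM\Gamma(u_\lo\cdot\nabla y)\equiv u_\lo\cdot\nabla\cM\Gamma y+\cM\mathcal S ,
\end{gather*}
where $\mathcal S$ is $\mathcal C$ with $E^p$ replaced by $u^p$. We used $l=1,2,1$ for the three main terms and $l=0$ for the other Leibniz terms. When $\Gamma=1$, the first relation is obtained by writing $\cM=\sum q_i(D)\partial_i$ with $q_i\in S^{s-1}$. Since $z-y$ is an $S^{-2}$ multiplier applied to $\im y$, we may replace $\cM\Gamma z$ by $\cM\Gamma y$.

\smallskip\noindent\textbf{Step 3: The corrector.}
We claim that $(\partial_t-i\Lambda)\mathcal C\equiv-\mathcal S$. Apply \eqref{corr} with $f=\Omega^{N_1-p}y$. By \eqref{factors}, $\mathcal R^pf\equiv0$. By \eqref{eqy}, the term $E^p\cdot\nabla(\partial_t-i\Lambda)f$ is cubic. Two of its factors are $O(\eps\omega^{-1+2\delta})$. The third is $O(\cE)$ in $\omega^\delta L^2$, because it has low frequency or fewer than $N_1$ rotations. The claim now follows from \eqref{weights}. Likewise, \eqref{Cbound} lets us replace $\cM\Gamma y$ by $v=\cM(\Gamma y-\mathcal C)$ in the terms with variable coefficients. Thus
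\[
v_t-i\Lambda v+u\cdot\nabla v+i\big(\tilde a\Delta v+(s\nabla a+\nabla\ell)\cdot\nabla v\big)\equiv0 .
\]

\smallskip\noindent\textbf{Step 4: The gauge.}
Write $\Lambda=-a_0\Delta+\Lambda_0$ with $\Lambda_0\in S^0$. We chose $g$ so that $2a\nabla\log g=(s-1)\nabla a+\nabla\ell$. Hence $\cL(gv)$ equals $g$ times the left side above, plus $(g_t+u\cdot\nabla g+i\dive(a\nabla g))v-i[\Lambda_0,g]v$. These extra terms are $\equiv0$.
\end{proof}

We will also use $[\nabla u]_7\lesssim\eps/T$, which follows from \eqref{sharp}, and the identity
\begin{equation}\label{pair}
\frac d{dt}\jp{\cW,H}=\jp{\cL\cW,H}+\jp{\cW,\cL H}+\jp{(\dive u)\cW,H}.
\end{equation}

\subsection{High Frequencies}
Let $X=T^{-1/2}\nm{b\cW}_{L^2(I\times\R^2)}$. Taking $H=\cW$ in \eqref{pair} gives
\begin{equation}\label{Ehigh}
\int_I\Big|\frac d{dt}\nm{\cW}_2^2\Big|\,dt\lesssim\eps\cE X .
\end{equation}
\begin{lemma}\label{Xlemma}
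If $m(0)+m'(0)=0$, then $X\lesssim\cE$.
\end{lemma}
\begin{proof}
We may assume $T\ge2$. Fix $v\in\{0,v_*\}$ and $T^{-1/4}\le\theta\le1$, and put $K=\theta^{-1/28}$. We will show that
\begin{equation}\label{thin}
\frac1T\int_I\nm{\cW}^2_{L^2(\theta_v\le\theta)}\,dt\lesssim\theta^{1/28}\cE(\cE+\eps X).
\end{equation}
Multiplying by $\theta^{-200\delta}$ and summing over dyadic $\theta$ gives $X^2\lesssim\cE^2+\eps\cE X$, which proves the lemma.

\smallskip\noindent\textbf{Step 1: Frequencies below $K$.}
Let $\tilde\pi$ be smooth, equal to $1$ on the support of $\pi$, and zero for $|\xi|\le2\gamma_0+\kappa_0/2$. By Lemma~\ref{good}, $(1-\tilde\pi(D))\cW$ is $O(T^{-1/3}\cE)$ in $L^2$. Put $\Pi=\tilde\pi(D)\varphi(|D|/K)$ and $H=e^{it\Lambda}\Pi h$ with $\nm h_2=1$. Apply \eqref{pair} to $\widetilde H=H+E^0\cdot\nabla H$. By \eqref{corr}, the term $u_\lo\cdot\nabla H$ cancels in $\cL\widetilde H$. All other coefficients are $O(\eps b/T)$, including $|u||E^0|$ by \eqref{weights}. Hence
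\[
\Big|\frac d{dt}\jp{\cW,\widetilde H}\Big|\lesssim\frac{\cE}T\sum_{|\gamma|\le3}\nm{b\,\partial^\gamma H}_2,\qquad\nm{\widetilde H-H}_2\lesssim KT^{-1/3}.
\]
By Lemma~\ref{cross} and duality, for $|t-t'|\le\theta^{1/4}T$ we get
\[
\nm{\Pi\cW(t)-e^{i(t-t')\Lambda}\Pi\cW(t')}_2\lesssim K^3\theta^{1/8}\cE .
\]
Divide $I$ into $O(\theta^{-1/4})$ intervals of this length, and apply Lemma~\ref{cross} to the free wave on each. The contribution of $\Pi\cW$ to \eqref{thin} is $\lesssim(\theta^{-1/4}\theta^{1/2}+K^6\theta^{1/4})\cE^2\lesssim\theta^{1/28}\cE^2$.

\smallskip\noindent\textbf{Step 2: Frequencies above $K$.}
The QHD condition says that $\tilde a=O(\rho^2)$, so $\nm{\tilde a}_{C^9}\lesssim T^{-3/2}$. For $n=1,2$, let $\mathcal J_n=\partial_n\Delta^{-1}(1-\varphi(|D|/K))$ and $f=\mathcal J_n\cW$. Both $K\mathcal J_n$ and $\nabla\mathcal J_n$ have symbols in $S^0$, uniformly in $K$. We have $\cL f=F_1+F_2$, where
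\[
F_1=\mathcal J_n\cL\cW-[\mathcal J_n,u]\cdot\nabla\cW,\qquad F_2=-i\dive[\mathcal J_n,\tilde a]\nabla\cW .
\]
Lemmas~\ref{comm} and~\ref{good} give $\nm{b^{-1}F_1}_2\lesssim\eps\cE/(KT)$ and $\nm{F_2}_2\lesssim T^{-3/2}\cE$.

Let $\zeta=(T^2+|x|^2)^{1/2}$, $Y=2\nabla\zeta\cdot\nabla+\Delta\zeta$ and $P=\im\int\bar f\,\nabla\zeta\cdot\nabla f$. Then $|P|\lesssim\cE^2/K$ and $P'=\im\int\bar f_t\,Yf$. The terms of $f_t$ contribute to $P'$ as follows.
\begin{itemize}
\item The term $-ia_0\Delta f$ gives $-2a_0\int\nabla^2\zeta(\nabla f,\nabla\bar f)+O(T^{-3}\nm f_2^2)$.
\item The term $i\Lambda_0f$ gives $-\frac12\jp{[\Lambda_0,Y]f,f}=O(\cE^2/(KT))$.
\item The term with $\tilde a$, after an integration by parts, and the term $F_2$ give $O(T^{-3/2}\cE^2)$.
\item The transport term gives $O\big(\int(|\nabla u|+|u|/T)|f||\nabla f|\big)$ after an integration by parts. This and the contribution of $F_1$ are $O(\eps\cE\nm{b\cW}_2/(KT))$.
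\end{itemize}
Now $\nabla^2\zeta\ge0$ everywhere, and $\nabla^2\zeta\gtrsim1/T$ on $\{\theta_v\le1\}$. Integrating in time, we find
\[
\frac1T\int_I\nm{\nabla f}^2_{L^2(\theta_v\le1)}\,dt\lesssim(K^{-1}+T^{-1/2})\cE(\cE+\eps X).
\]
Since $\sum_n\partial_n\mathcal J_n=1-\varphi(|D|/K)$, this completes the proof of \eqref{thin}.
\end{proof}

\subsection{Intermediate and Low Frequencies}
Let $X$ now denote the sum over both choices of $\Gamma$. Since $b$ is radial, Lemma~\ref{good} and Plancherel's theorem in the angle give
\begin{equation}\label{XU}
\nm{b\,\pi(D)\Omega^pU}_{L^2(I\times\R^2)}\lesssim T^{1/2}(\cE+X),\qquad p\le N_1 .
\end{equation}
\begin{lemma}\label{low}
For $p\le N_1$ and $t,t'\in I$, we have $\nm{(1-\pi(D))\Omega^p(V(t)-V(t'))}_2\lesssim\eps(\cE+X)$.
\end{lemma}
\begin{proof}
Use \eqref{NF} with $\sigma$ a small constant. Apply $\Omega^p$ and test against $H=e^{it\Lambda}h$, where $\nm h_2=1$ and $\hat h$ is supported in $|\xi|\le2\gamma_0+2\kappa_0$. In this proof, $G$ is an input with at most $N_1/2$ rotations and $W$ is an input with at most $N_1$. We never place the derivatives from \eqref{kernel} on the function with the most rotations.

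\smallskip\noindent\textbf{Step 1: Boundary and cubic terms.}
The term $N_3$ is covered by \eqref{Nbounds}. For the boundary terms, and for the terms that pair $W$ with $\Omega^{p'}N$ where $p'\le N_1/2$, use H\"older's inequality in $L^{2/(1-\delta)}\times L^{2/\delta}\times L^2$. By (b), \eqref{point} and \eqref{Nbounds}, they contribute $O(\eps\cE)$.

The remaining terms pair $G$ with $\Omega^{p'}N$, where $p'\le N_1$. Transpose the operator and move all derivatives off $\Omega^{p'}N$. The derivative displayed in \eqref{Qform} then falls on $G$ or on $H$. By \eqref{Nbounds} and \eqref{point}, these terms are bounded at each time by a sum of expressions
\[
\eps^2\cE\big(T^{-4/3}+\nm{\omega^{-2+5\delta}\nabla\fm(D)H}_2\big),\qquad\fm\in\fS^0 .
\]
By (d), the last norm is $O(T^{-3/4+3\delta})$ in $L^2(I)$, and hence $O(1)$ in $L^1(I)$.

\smallskip\noindent\textbf{Step 2: $Q^\sigma$ with inputs $G$ and $\pi(D)W$.}
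By Lemma~\ref{reso}(ii), $G$ has frequency $2^k\gtrsim1$, and then $W$ has frequency $\lesssim2^k$. The symbol $\varphi(\Phi/\sigma)$, localized to these frequencies of $G$ and $H$, has norm $O(2^{4k})$ in $H^3(\R^4)$. So its kernel satisfies $\int\jp y^{1/2}|\mathcal K|\lesssim2^{4k}$. The multipliers in \eqref{Qform} cost $2^{5k}$, and \eqref{sharp} gains $2^{-10k}$. By \eqref{XU}, the total is
\[
\lesssim\sum_{2^k\gtrsim1}2^{-k}\,\frac\eps T\int_I\nm{b\,\pi(D)W}_2\,dt\lesssim\eps(\cE+X).
\]

\smallskip\noindent\textbf{Step 3: $Q^\sigma$ with inputs $G$ and $(1-\pi(D))W$.}
By Lemma~\ref{reso}(ii), all three frequencies are now $\sim1$. For the part of $h$ with $d\ge2\kappa_0$, \eqref{sharp} and Lemma~\ref{cross} give the bound $\eps\cE T^{-1}\int_I\nm{bH}_2\,dt\lesssim\eps\cE$.

For the part with $d\le2\kappa_0$, the frequency of $G$ stays away from $\{d=0\}$ if $\kappa_0$ and $\sigma$ are small. Otherwise the value of $\Lambda$ at the frequency of $W$ would be close to $0$ or to $2\lambda(2\gamma_0)$, whereas it lies in $[1,\lambda(2\gamma_0+2\kappa_0)]$. So the same argument applies with $b_0$ in place of $b$.
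\end{proof}

Sum \eqref{Ehigh} and Lemma~\ref{low} over the intervals $I$ that meet $[0,t]$. Together with Lemma~\ref{Xlemma} and the first bound of Lemma~\ref{good}, this proves Proposition~\ref{propE}.

\subsection{General Korteweg Tensors}
To prove Theorem~\ref{thm2}, assume \eqref{boot} without the factor $\jp t^{\delta^4}$, and take $\cE=\eps=C_0\eps_0$. Replace Lemma~\ref{Xlemma} by the trivial bound $X\lesssim T^{25\delta}\eps$. Summing as above over $T\le\eps_0^{-1/(100\delta)}$ gives $\nm U_{\cH}\lesssim\eps_0+\eps^{3/2}\eps_0^{-1/8}$. This and Proposition~\ref{propZ} close the bootstrap.

\section{Dispersive Estimates}
Proposition~\ref{propZ} follows by dyadic summation from
\begin{equation}\label{goal}
\nm{\Omega^p(V(t)-V(t'))}_Z\lesssim\eps^2T^{-\delta^2},\qquad t,t'\in I,\quad p\le N_2 .
\end{equation}
In this section, time integrals without limits run from $t'$ to $t$.

\subsection{Cubic Terms and Boundary Terms}
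Let $w=(\omega/T)^{1/2}+(\omega/T)^{1-10\delta}$. Note that $w\ge T^{-1/4}$.
\begin{lemma}\label{source}
With $F'=\jp D^{14}F$,
\begin{gather*}
\nm{e^{-it\Lambda}F}_Z\lesssim T^\beta\log(2T)\nm{(1+w)F'}_2,\\
\Big\lVert\int e^{-is\Lambda}F\,ds\Big\rVert_Z\lesssim T^{1+\beta}\log(2T)\sup_I\nm{wF'}_2 .
\end{gather*}
\end{lemma}
\begin{proof}
Split $F'$ into pieces $F_R$ supported where $\omega\sim R$, with $R$ dyadic, and let $g=\int e^{-is\Lambda}P_k\jp D^{-14}F_R\,ds$. Minkowski's inequality and the dual of (d) give
\[
2^{14k_+}\nm g_2\lesssim A_R:=\min\big(T,(2^{-k}RT)^{1/2}\big)\sup_I\nm{F_R}_2 .
\]
Commuting $x$ with the multiplier gives in the same way $2^{14k_+}\nm{2^kxg}_2\lesssim(1+2^kR+2^{2k}T)A_R$. By interpolation, the $Z$-norm is $\lesssim\sup_k\sum_R(1+2^{-k_-}(R+T))^\beta A_R$. Use the second entry of the minimum if $R\le T$ and $2^k\ge1/T$, and the first entry otherwise. This proves the second bound. The first is proved in the same way, with $A_R=\nm{F_R}_2$.
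\end{proof}

For bounded $T$, \eqref{goal} follows from this lemma, \eqref{eqU} and \eqref{point}. So let $T$ be large, and take $\sigma=T^{-\delta/2}$ in \eqref{NF}. The loss in \eqref{kernel} is then $T^{3\delta}$. Call $F$ \emph{harmless} if $\sup_I\nm{w\jp D^{14}F}_2\lesssim\eps^2T^{-2+18\delta}$. Such a term contributes $O(\eps^2T^{-\delta})$ to \eqref{goal}.

\begin{lemma}\label{cubic}
For $p\le N_2$, the terms $\Omega^pN_3$, $\Omega^pB(N,U)$ and $\Omega^pB(U,N)$ are harmless, and
\begin{equation}\label{bdry}
\nm{(1+w)\jp D^{14}\Omega^pB(U,U)}_2\lesssim\eps^2T^{-1+7\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $w_1=1+(T/\omega)^{1/2}$. We use \eqref{point}, applying its first bound to every factor where $\omega\ge T$. This gives
\begin{gather}
\nm{w\nabla G}_\infty+\nm{ww_1^{-1}G}_\infty\lesssim\eps T^{-1+2\delta},\label{wG}\\
\nm{(1+w)G\nabla G}_2+\nm{w_1\nabla G\nabla G}_2\lesssim\eps^2T^{-1+4\delta}.\notag
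\end{gather}
These bounds prove \eqref{bdry} and handle $N_3$. Using \eqref{locL2} as well, we get
\[
\nm{w_1G\nabla^2G}_2\lesssim\eps^2T^{-1+4\delta}+\eps^2\sum_{T^{1/2}\le R\le T}\Big(\frac TR\Big)^{1/2}R^{-1+2\delta}\,T^{\delta-\beta}R^\nu\lesssim\eps^2T^{-1+13\delta},
\]
where $R$ is dyadic. By (a), it follows that for $\fm\in\fS^{40}$,
\[
\nm{\fm(D)\Omega^pN}_2+\nm{w_1\nabla\fm(D)\Omega^pN}_2\lesssim\eps^2T^{-1+13\delta}.
\]
In $B(N,U)$ the derivative in \eqref{Qform} falls on $U$, and in $B(U,N)$ it falls on $N$. In both cases, \eqref{kernel} and \eqref{wG} give the bound $\eps^3T^{3\delta}T^{-1+2\delta}T^{-1+13\delta}$.
\end{proof}

By \eqref{bdry} and Lemma~\ref{source}, the profile $\widetilde V=e^{-it\Lambda}\widetilde U$ satisfies $\nm{\Omega^p(\widetilde V-V)}_Z\lesssim\eps^2T^{-\delta}$. It remains to estimate the terms $Q^\sigma(\Omega^{p_1}U,\Omega^{p_2}U)$ with $p_1+p_2\le N_2$.

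\subsection{Approximate Finite Speed of Propagation}
Let $M=T^{\delta^3}$. We write $A\lessapprox B$ if $A\lesssim M^CB$ with $C\le10^3$. The powers of $M$ come from multipliers of order at most $50$, from rotations, from the number of dyadic pieces, and from the thresholds below. Note that $M^{C}\le T^{\delta^2/100}$. Each input carries a factor $\eps$, which we now suppress.

We first replace each input $\Omega^{p_i}U$ by $\mathbf P_M\Omega^{p_i}U$. The error is harmless by \eqref{trunc}, (b) and $w|G|\lesssim\omega^{-\delta}$. By Lemma~\ref{reso}(ii), all three frequencies then lie between $cM^{-1}$ and $CM$, and we restrict $k$ to this range. Next we replace $U$ by $\widetilde U$. Lemma~\ref{decay} applies to the truncated $\widetilde V$ as it does to the truncated $V$. So, as in \eqref{wG}, $w$ times either truncated wave is $\lessapprox T^{-1+2\delta}$. By \eqref{bdry}, this error is harmless too.

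The inputs are now $e^{it\Lambda}f$, where $f$ is a sum of pieces $f_{k,j}$ of $\Omega^{p_i}\widetilde V$ with angular modes $|l|\le M$. Let $L=TM^{-10}$. Split $f=f^{\rm in}+f^{\rm out}$ according to whether $2^j\le L$ or $2^j>L$. Lemma~\ref{decay} and \eqref{Z1} give
\begin{equation}\label{inout}
\begin{gathered}
\nm{e^{it\Lambda}f^{\rm in}}_\infty\lessapprox T^{-1+2\delta},\qquad\nm{f^{\rm out}}_2\lessapprox T^{-1/2+2\delta},\\
\nm{e^{it\Lambda}f^{\rm out}}_{L^4(\jp x\sim R)}\lessapprox(T+R)^{-\beta}R^{-18\delta}.
\end{gathered}
\end{equation}
The same bounds hold after applying a multiplier in $\fS^{50}$. The last one gives $\nm{w^{1/2}e^{it\Lambda}f^{\rm out}}_4^2\lessapprox T^{-2+4\delta}$. Hence the interaction of two outer parts is harmless.

\begin{lemma}\label{frozen}
If $2^k\gtrsim M^{-1}$, $2^j\le L$ and $p\le N_2$, then $\nm{\partial_tQ_jP_k\Omega^p\widetilde V}_2\lessapprox T^{-3/2+7\delta}$.
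\end{lemma}
\begin{proof}
Use \eqref{NF} and the reductions above. Harmless terms are $O(T^{-7/4+18\delta})$ in $L^2$. By \eqref{kernel} and \eqref{inout}, the interaction of an inner and an outer part is $\lessapprox T^{-3/2+7\delta}$. Test the interaction of two inner parts against $e^{it\Lambda}P_kQ_jh$ with $\nm h_2=1$. In the resulting integral over $(\xi,\eta)$, each derivative of the amplitude costs $O(L)$. By Lemma~\ref{reso}(iii), the phase $t\Phi$ has gradient $\gtrsim T/M$. Each integration by parts gains $M^{-9}$, so this term is negligible.
\end{proof}

By symmetry, it remains to estimate
\[
\widehat{\cB}(\xi)=\iint e^{is\Phi}\varphi(\Phi/\sigma)\,\mathfrak q(\xi,\eta)\hat f_1(s,\xi-\eta)\hat f_2(s,\eta)\,d\eta\,ds .
\]
Here $\mathfrak q$ is the rotation-invariant symbol of $Q$ for the signs $\iota_1,\iota_2$. Each $f_i$ is one angular mode of one piece $f_{k_i,j_i}^{\iota_i}$, with $j_1\le j_2$ and $2^{j_1}\le L$.

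We may assume $2^{j_2}\le TM^2$. Otherwise, by Lemma~\ref{decay}(ii), the two waves are separated by a distance $\sim2^{j_2}$ up to negligible tails, while the kernel of the truncated operator decays rapidly beyond $M/\sigma$. Moreover, each $\xi$-derivative of $\widehat\cB$ costs $O(TM)$. So in the $Z$-norm of $\cB$ only the scales $2^j\le TM^2$ matter.

\subsection{Reduction to One Dimension}
Let $r=|\xi|$, $r_1=|\xi-\eta|$ and $r_2=|\eta|$, and let $\vartheta$ be the angle between $\xi$ and $\eta$. If $F_i$ is the radial part of $\hat f_i$, then $\widehat\cB$ is a single mode with radial part
\begin{equation}\label{polar}
\iiint e^{is\Phi}\varphi(\Phi/\sigma)\,\mathfrak n(r,r_2,\vartheta)F_1(s,r_1)F_2(s,r_2)\,dr_2\,d\vartheta\,ds .
\end{equation}
Here $|\mathfrak n|\lessapprox1$, and each derivative of $\mathfrak n$ costs $O(M^3)$. Put $\kappa=T^{-1/2}M^3$. Where $|\sin\vartheta|\ge\kappa$, use $r_1$ in place of $\vartheta$ as a variable, so that $\partial_{r_1}=r_1(rr_2\sin\vartheta)^{-1}\partial_\vartheta$. The phase has derivative of size $s\lambda'(r_1)\gtrsim T/M$, and each derivative of the amplitude costs $O(L+M\kappa^{-2})=O(TM^{-5})$. So this region is negligible, and we insert $\varphi(\sin\vartheta/\kappa)$ into \eqref{polar}. We estimate for fixed $\vartheta$. The integration in $\vartheta$ then gains $\kappa$.

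For such $\vartheta$, the function $r_1$ differs from $|r\mp r_2|$ by $\lessapprox1/T$ in $C^2$. Up to an error of this size,
\[
\Phi=-\lambda(r)+\iota_1\lambda(r\mp r_2)+\iota_2\lambda(r_2),
\]
with $\lambda$ extended evenly. Since $\lambda''\sim1$, in each of the variables $r$ and $r_2$ either $|\partial^2\Phi|\sim1$ or $|\partial\Phi|\gtrsim1/M$, depending on the signs. This has three consequences.
\begin{enumerate}[label=(G\arabic*)]
\item For fixed $r$, the set $\{r_2:|\Phi|\le2\sigma\}$ has measure $\lessapprox\sigma^{1/2}$.
\item For fixed $r_2$, the range of $r$ splits into boundedly many intervals on which $\Phi$ is monotone.
\item Young's convolution inequality holds for $\int|F_1(r_1)F_2(r_2)|\,dr_2$.
\end{enumerate}
An $r$-derivative costs $2^{j_i}$ in the $L^2$ bounds for $F_i$ and $\partial_sF_i$. So passing from $L^2$ to $L^q$ costs $2^{j_i(1/2-1/q)}$.

\subsection{One Inner Input}
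Suppose that $2^{j_2}>L$. Let $\varpi=(\min(d,1)+1/T)^\nu$ and $1/q=8\delta$. From \eqref{Z1}, \eqref{Z2} and Lemma~\ref{frozen},
\begin{equation}\label{Fbounds}
\begin{gathered}
\nm{\varpi F_2}_2\lessapprox T^{-\beta},\qquad\nm{F_1}_2\lessapprox1,\qquad\nm{\varpi\,\partial_rF_1}_2\lessapprox T^{20\delta},\\
\nm{F_1(T)}_q+\int_I\nm{\partial_sF_1}_q\,ds\lessapprox1 .
\end{gathered}
\end{equation}
We will prove that
\begin{equation}\label{onegoal}
2^{\beta j}\nm{Q_jP_k\cB}_2\lessapprox\sigma^{5\delta}=T^{-5\delta^2/2},
\end{equation}
which suffices for \eqref{goal}. Since $\nm{F_2}_1\lessapprox T^{-\beta}$, (G3) gives
\begin{equation}\label{crude}
\nm\cB_2\lessapprox T\kappa\sup_I\nm{F_1}_2\nm{F_2}_1\lessapprox T^{1/2-\beta}.
\end{equation}
This proves \eqref{onegoal} if $2^j\le T^{1/4}$. For larger $j$ we use the following bilinear estimate.

\begin{lemma}\label{bilinear}
Let $\mathfrak a(r,r_2)$ be supported in the above frequency range and in $\{|\Phi|\le2\sigma\}$. Suppose that $|\mathfrak a|\le A|\partial_r\Phi|^{1/2}$ and $|\chi(s)|\le2$. Then
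\[
\kappa\,\Big\lVert\iint e^{is\Phi}\chi(s)\,\mathfrak a\,F_1(s,r_1)F_2(s,r_2)\,dr_2\,ds\Big\rVert_{L^2_r}\lessapprox A\,T^{-\beta}\sigma^{5\delta}.
\]
\end{lemma}
\begin{proof}
Write $F_1(s)=F_1(T)+\int_T^s\partial_{s'}F_1\,ds'$. By \eqref{Fbounds} and Minkowski's inequality, we may assume that $F_1$ does not depend on $s$ and that $\nm{F_1}_q\le1$. Test against $h(r)$ with $\nm h_2=1$. By (G2) and Plancherel's theorem in $s$,
\[
\int_\R\Big|\int e^{is\Phi}\mathfrak a\,F_1(r_1)h(r)\,dr\Big|^2ds\lesssim A^2\int_{|\Phi|\le2\sigma}|F_1(r_1)|^2|h(r)|^2\,dr .
\]
Integrate over the set of $r_2$ with $\min(d(r_2),1)\sim2^{-n}$. By (G1) and H\"older's inequality, the result is $\lessapprox A^2\min(2^{-n},\sigma^{1/2})^{1-16\delta}$. On the same set, $F_2$ has norm $\lessapprox T^{1/2-\beta}2^{\nu n}$ in $L^2_{s,r_2}$. The lemma follows from Cauchy--Schwarz and
\[
\sum_{n\ge0}2^{\nu n}\min(2^{-n},\sigma^{1/2})^{1/2-8\delta}\lesssim\sigma^{5\delta}.\qedhere
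\]
\end{proof}

Let $\alpha=\max(2^j/T,T^{-1/2})$, and split $\cB=\cB_<+\cB_>$ by the cutoff $\varphi(\partial_r\Phi/\alpha)$. Lemma~\ref{bilinear} gives $\nm{\cB_>}_2\lessapprox\alpha^{-1/2}T^{-\beta}\sigma^{5\delta}$. Since $\beta>1/2$, this proves \eqref{onegoal} for $\cB_>$.

To bound $xP_k\cB_<$, differentiate in $r$. If the derivative falls on $e^{is\Phi}$ or on one of the two cutoffs, it produces a factor $O(T|\partial_r\Phi|)$, because $\alpha^{-1}\le T\alpha$. Lemma~\ref{bilinear} then applies with $A\lessapprox T\alpha^{1/2}$. If it falls on $F_1$, use (G3), \eqref{Fbounds} and $\nm{\varpi^{-1}}_{L^4(r\lesssim M)}\lessapprox T^{\nu-1/4}$. This gives
\[
T\kappa\sup_I\nm{\partial_rF_1}_{4/3}\nm{F_2}_{4/3}\lessapprox T^{1/2}\,T^{2\nu-1/2}\,T^{20\delta-\beta}=T^{4\delta}.
\]
The remaining terms, including the angular derivative, are bounded as in \eqref{crude}. Therefore
\[
2^{\beta j}\nm{Q_jP_k\cB_<}_2\lessapprox\alpha^{1/2}(T/2^j)^{20\delta}\sigma^{5\delta}+2^{-20\delta j}T^{4\delta}.
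\]
For $T^{1/4}\le2^j\le TM^2$, this proves \eqref{onegoal}.

\subsection{Two Inner Inputs}
Suppose that $2^{j_2}\le L$. By \eqref{Z2}, and since $2^{\beta j}\varpi_j\lessapprox T^\beta\varpi$ for $2^j\le TM^2$, it suffices to prove
\begin{equation}\label{twogoal}
\nm{\varpi\widehat\cB}_2\lessapprox T^{-1+18\delta}.
\end{equation}
Integration by parts in $\eta$ removes any region where $|\nabla_\eta\Phi|\gtrsim1/M$. The signs $(-,-)$ do not occur, because then $|\Phi|\ge3$. By Lemma~\ref{reso}(iii) and (iv), we may therefore assume that the signs are $(+,+)$, that $r$ is close to $2\gamma_0$, and that $\eta$ is close to $\xi/2$. In particular, $r_1$ and $r_2$ are close to $\gamma_0$, where $d\gtrsim1$.

On this range let $F_i^*=|F_i(T)|+\int_I|\partial_sF_i|\,ds$. By \eqref{Z1}, \eqref{Z2} and Lemma~\ref{frozen},
\begin{equation}\label{Fstar}
\nm{F_i^*}_2+2^{-j_i/2}\nm{F_i^*}_\infty\lessapprox2^{-\beta j_i}+T^{-1/2+7\delta}.
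\end{equation}
A direct estimate, or one integration by parts in $s$, gives
\[
\Big|\int e^{is\Phi}F_1F_2\,ds\Big|\lesssim\mathcal K\,F_1^*(r_1)F_2^*(r_2),\qquad\mathcal K=\min(T,|\Phi|^{-1}).
\]

\smallskip\noindent\textbf{Case 1: $2^{j_2}\le T^{1/2}$.}
Integration by parts in $\eta$ restricts the integral further to $|\eta-\xi/2|\lesssim\kappa$. There $\mathcal K\lessapprox(d(\xi)+1/T)^{-1}$ by Lemma~\ref{reso}(iv), and $F_i^*\lessapprox1$ by \eqref{Fstar}. So $|\widehat\cB|\lessapprox T^{-1}(d+1/T)^{-1}$, which gives \eqref{twogoal}.

\smallskip\noindent\textbf{Case 2: $2^{j_2}>T^{1/2}$.}
Use \eqref{polar} with $\vartheta$ fixed. Since $|\partial_r\Phi|\gtrsim1$, we have $\int\mathcal K\,dr\lessapprox1$. In $r_2$, the phase is uniformly convex, and its minimum differs from $\Phi^0(r)$ by $\lessapprox1/T$. Hence $\int\mathcal K\,dr_2\lessapprox(d(\xi)+1/T)^{-1/2}\lesssim\varpi^{-2}$. Schur's test and \eqref{Fstar} give
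\[
\nm{\varpi\widehat\cB}_2\lessapprox\kappa\nm{F_1^*}_\infty\nm{F_2^*}_2\lessapprox T^{-1/2}\,T^{7\delta}\,T^{-1/2+10\delta}.
\]
This proves \eqref{twogoal}, and with it \eqref{goal} and Proposition~\ref{propZ}.

\section{Local Theory}\label{local}
As in \cite{CS}, the bootstrap needs the standard local theory. If $U_0\in\cH$ and $\nm{\rho_0}_\infty$ is small, there is a unique solution that is continuous with values in $\cH$. It extends as long as $\nm U_\cH$ stays bounded and $\nm\rho_\infty$ stays small. The latter holds under \eqref{boot}, by \eqref{point}.

We recall how this follows from the scheme of \cite{BDD}. Add $-\varsigma\Delta^2U$ to the right side of \eqref{eqU}. Since $N$ loses only two derivatives, the new equation is semilinear parabolic. Repeat the computation of Lemma~\ref{good} with $b=1$, $\mathcal C=0$, and Sobolev's inequality in place of decay. The new terms are $\varsigma\Delta^2\cW$ and third-order terms with a factor $\varsigma$, which the dissipation absorbs. Bounded frequencies are estimated directly from \eqref{eqU}. This gives tame bounds, uniform in $\varsigma$. The same computation for the difference of two solutions, with $s=0$, gives convergence and uniqueness. The Bona--Smith argument gives continuity in time and approximation by smoother solutions, which justifies the identities of Section~3.

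It remains to check that $\nm{\Omega^pV(t)}_Z$ is finite and continuous for $p\le N_2$. We work on a compact time interval and allow constants to depend on it. The radial Sobolev inequality reads
\[
\jp x^{1/2+\gamma}|f(x)|\lesssim\sum_{|\gamma'|\le2,\ l\le1}\nm{\jp x^\gamma\partial^{\gamma'}\Omega^lf}_2 .
\]
With (b) and \eqref{interp}, it shows that $U$ is $O(\jp x^{-1/2+\delta})$, together with $90$ derivatives and $N_2+1$ rotations. Hence $\jp x^{1/2-2\delta}N\in L^2$, with $80$ derivatives and the same rotations. The operator $e^{it\Lambda}\jp D^{-1}$ preserves this weighted space. By the radial Sobolev inequality again, $U-e^{it\Lambda}U_0$ satisfies the first bound in \eqref{point}. So does $e^{it\Lambda}U_0$, by the proof of Corollary~\ref{cor}. Therefore $\jp x^{1-3\delta}\jp D^{14}\Omega^pN$ is bounded in $L^2$. By Lemma~\ref{source}, $\partial_t\Omega^pV$ is bounded in $Z$, so $\Omega^pV$ is locally Lipschitz with values in $Z$.

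\end{document}
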